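\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Otr}{\Omega_{\rm tr}}
\newcommand{\Gtr}{\Gamma_{\rm tr}}
\newcommand{\ri}{{\rm i}}
\newcommand{\re}{{\rm e}}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
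\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title{The distance from a quasimode to the eigenvalues of the truncated Helmholtz solution operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galkowski, Marchand, and Spence showed that, outside a smooth Dirichlet obstacle in $\R^d$, a Helmholtz quasimode of frequency $k$ and sufficiently small quality $\ep$ produces an eigenvalue $\mu$ of the truncated problem with $|\mu|\le k^\alpha\ep$, for any $\alpha>3(d+1)/2$. We reduce the loss $k^\alpha$ to $Ck^{d-1}$, and we count multiplicities. For a rough obstacle whose boundary has Minkowski dimension $D\ge d-1$, the loss is at most $k^{D+o(1)}$.

We then show that the loss is only logarithmic after almost every small perturbation of the truncation boundary: $|\mu|\le C\ep\log(k+1/\ep)$, for every obstacle and in every dimension. This holds for perturbations of any finite smoothness; $C^\infty$ perturbations cost an extra factor of arbitrarily slow growth. Finally, we construct rough obstacles for which neither the exponent $D$ nor the logarithm can be improved.
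\end{abstract}

\section{Introduction}

\subsection{Preliminary definitions}

By an \emph{obstacle} we mean a compact set $\cO\subset\R^d$, $d\ge2$, for which $\Omega_+:=\R^d\setminus\cO$ is connected. No regularity of $\cO$ is assumed unless stated. Let $\Omega_1\supset\cO$ be a bounded open set with connected exterior and smooth boundary $\Gtr$, and put $\Otr:=\Omega_1\setminus\cO$. Fix a compact set $\cK$ with $\cO\subset\cK\subset\Omega_1$, and a ball $B=B_R:=\{|x|<R\}$ containing $\overline{\Omega_1}$.

For $k>0$, let $\cR(k)f$ be the outgoing solution of $(-\Delta-k^2)u=f$ in $\Omega_+$ with zero Dirichlet data. The \emph{truncated solution operator} is the compact operator
\[
T(k):=1_{\Otr}\cR(k)1_{\Otr}:L^2(\Otr)\to L^2(\Otr).
\]

\begin{definition}[Eigenvalues of the truncated problem]\label{def:eig}
A number $\mu\ne0$ is an \emph{eigenvalue of the truncated problem at frequency $k$} if $-1/\mu$ is an eigenvalue of $T(k)$. Eigenvalues are counted with algebraic multiplicity, and $\mu_*(k)$ is the infimum of their moduli.
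\end{definition}

Equivalently, $(\Delta+k^2)u=\mu u$ has a non-zero solution in $\Otr$ that vanishes on $\partial\cO$ and whose Cauchy data on $\Gtr$ are related by the outgoing Dirichlet-to-Neumann map at frequency $k$; see \cite[Definition 1.1 and Lemma 1.10]{GMS}.

\begin{definition}[Quasimodes]\label{def:qm}
A \emph{quasimode of frequency $k$ and quality $\ep>0$} is a non-zero $u\in H^1_0(\Omega_+)$, supported in $\cK$, such that
\[
\|(\Delta+k^2)u\|_{L^2(\Omega_+)}\le\ep\|u\|_{L^2(\Omega_+)}.
\]
A \emph{space of quasimodes} is a linear space whose non-zero elements all have these properties.
\end{definition}

We call the ratio $\mu_*(k)/\ep$ the \emph{loss}. The main theorem of Galkowski, Marchand, and Spence \cite[Theorem 1.5]{GMS} states that, for a $C^\infty$ obstacle and large $k$,
\begin{equation}\label{eq:GMS}
\mu_*(k)\le k^\alpha\ep\qquad\text{provided that}\quad\alpha>3(d+1)/2\quad\text{and}\quad\ep\ll k^{1-\alpha}.
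\end{equation}

\subsection{The main results}

Let $L_D$ be the Dirichlet realisation of $-\Delta$ on $\Omega_+\cap B_{3R}$, and let
\[
W(k):=k^{d-1}+\#\big\{\text{eigenvalues of $L_D$ in }[k^2-2k,k^2+2k]\big\}.
\]

\begin{theorem}[From quasimodes to eigenvalues, for every truncation]\label{thm:every}
There exist $C,k_0>0$, depending only on $d$ and $R$, such that the following holds for $k\ge k_0$. If there is an $m$-dimensional space of quasimodes of frequency $k$ and quality $\ep$, then
\begin{equation}\label{eq:count}
\#\{\text{eigenvalues with }|\mu|\le r\}\;>\;m-CW(k)\frac{\ep}{r}\qquad\text{for }7\ep\le r\le k.
\end{equation}
In particular, if $CW(k)\ep\le k$, then at least $m$ eigenvalues satisfy $|\mu|\le CW(k)\ep$. Moreover,
\begin{equation}\label{eq:norm}
\frac1{\mu_*(k)}\le\|T(k)\|\le\frac{CW(k)}{\min\{\mu_*(k),k\}}.
\end{equation}
\end{theorem}

\begin{lemma}[The size of $W(k)$]\label{lem:weyl}
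As $k\to\infty$,

(i) $W(k)=O(k^{d-1})$ if $\Omega_+$ has $C^\infty$ boundary;

(ii) $W(k)=O(k^{D'})$ for all $D'>D$, if $\partial\cO$ has upper Minkowski dimension at most $D\in[d-1,d)$;

(iii) $W(k)=O(k^d)$ for every obstacle.
\end{lemma}

\begin{proof}[References for the proof]
Parts (i) and (ii) follow from Weyl's law for $L_D$ with the corresponding remainder; see \cite[\S17.5]{Ho} and \cite{La}, respectively. Part (iii) follows from domain monotonicity.
\end{proof}

Thus, in the setting of \cite{GMS}, the bound \eqref{eq:GMS} improves to
\begin{equation}\label{eq:smooth}
\mu_*(k)\le Ck^{d-1}\ep\qquad\text{provided that}\quad\ep\le C^{-1}k^{2-d}.
\end{equation}
The exponent drops from just above $9/2$ to $1$ when $d=2$, and from just above $6$ to $2$ when $d=3$. If in addition $m\ge ck^{d-1}$, then \eqref{eq:count} gives $m/2$ eigenvalues of size $O(\ep)$.

Quasimodes do not depend on the artificial boundary $\Gtr$, but eigenvalues do. Our second result says that a loss as large as the one in \eqref{eq:smooth} requires either an extremely small $\ep$ or an exceptional $\Gtr$.

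\begin{definition}[Random truncation]\label{def:random}
Let $\psi:[1,\infty)\to[4,\infty)$ be non-decreasing with $\psi(x^2)\le2\psi(x)$. Let $e_1,e_2,\dots$ be a real orthonormal basis of Laplace--Beltrami eigenfunctions on $\Gtr$, ordered by eigenvalue, and let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed on $[-1,1]$. With $\nu$ the outward normal, set
\[
h_\omega:=\sum_{j\ge1}a_j\omega_je_j,\qquad a_j:=c_0j^{-\psi(j)},\qquad
\Gamma_\omega:=\{y+h_\omega(y)\nu(y):y\in\Gtr\}.
\]
Here $c_0>0$ is any constant that is sufficiently small in terms of $\Omega_1$ and $\cK$. We write $\mu_*(k,\omega)$ for $\mu_*(k)$ when $\Gtr$ is replaced by $\Gamma_\omega$.
\end{definition}

Since $\psi\ge4$, the series converges absolutely in $C^2$. A large constant $\psi$ makes $\Gamma_\omega$ as many times differentiable as desired. Any unbounded $\psi$, however slowly it grows, makes $\Gamma_\omega$ a $C^\infty$ hypersurface. The obstacle itself is not perturbed.

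\begin{theorem}[From quasimodes to eigenvalues, for most truncations]\label{thm:most}
There exists $C>0$, depending only on $\Omega_1$, $\cK$, and $c_0$, such that the following holds for every obstacle $\cO\subset\cK$. Suppose there is a quasimode of frequency $k\ge2$ and quality $\ep$, and let $\Lambda:=k+1/\ep$. Then
\begin{equation}\label{eq:prob}
\mathbb P\big(\mu_*(k,\omega)\ge t\ep\big)\le\Lambda^{C\psi(\Lambda)}\re^{-t/C}\qquad\text{for }1\le t\le k^2/\ep.
\end{equation}
\end{theorem}

\begin{corollary}[Logarithmic loss]\label{cor:log}
Suppose there are quasimodes of frequencies $k_\ell\ge\ell^c$, for some $c>0$, and qualities $\ep_\ell\le k_\ell$. Let $\Lambda_\ell:=k_\ell+1/\ep_\ell$. Then there exists $C>0$ such that, almost surely, for all sufficiently large $\ell$,
\[
\mu_*(k_\ell,\omega)\le C\,\psi(\Lambda_\ell)\,\ep_\ell\log\Lambda_\ell.
\]
\end{corollary}

Take $\psi$ constant. The loss is then $O(\log k)$ for quasimodes of algebraic quality, and $O(k^{1/q})$ for quality $\exp(-ck^{1/q})$. For a smooth obstacle, $\ep\ge\re^{-Ck}$ by \cite{Bu}, so the loss is $O(k)$ in every dimension.

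\begin{theorem}[Sharpness]\label{thm:sharp}
Let $d-1\le D<d$. There exist $c>0$, an obstacle $\cO$ whose boundary has upper Minkowski dimension at most $D$, and sequences $k_\ell\ge2^\ell$ and $\ep_\ell$ with
\[
\log(1/\ep_\ell)\asymp k_\ell^D\log k_\ell,
\]
such that the following hold.

(i) There is a quasimode of frequency $k_\ell$ and quality $\ep_\ell$ supported within distance $1/\ell$ of the convex hull of $\cO$.

(ii) For every $\Omega_1$ containing this convex hull, $\mu_*(k_\ell)\ge c\,\ep_\ell\log(1/\ep_\ell)$ for all sufficiently large $\ell$.
\end{theorem}

Consequently, among obstacles whose boundaries have dimension at most $D$, the infimum of the admissible exponents $\alpha$ is exactly $D$. Also, the factor $\log\Lambda_\ell$ in Corollary \ref{cor:log} cannot be replaced by $o(\log\Lambda_\ell)$ when $\psi$ is constant.

\begin{remark}[What is not proved]
The obstacles in Theorem \ref{thm:sharp} are not smooth, even when $D=d-1$. We do not know whether the exponent in \eqref{eq:smooth} is optimal among $C^\infty$ obstacles, or whether the factor $\psi$ in Corollary \ref{cor:log} is needed. We count multiplicities at one frequency, and do not treat the frequency windows of \cite[Theorem 1.8]{GMS}.
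\end{remark}

\subsection{Relation to earlier work}

Near-zero eigenvalues matter because they slow down iterative solvers for discretised Helmholtz problems; see \cite{MGSS,DMMR}. We know of no previous improvement of \eqref{eq:GMS}.

The proof of \eqref{eq:GMS} adapts the passage from quasimodes to resonances developed in \cite{SV,TZ,St99}. For resonances, the refined version in \cite[\S5]{St05} has loss $k^{d+1}\log k$. These arguments insert a resolvent bound of the form $\exp(Ck^d\log\delta^{-1})$, valid at distance $\delta$ from the poles, into a maximum principle. The loss they give is at least the logarithm of that bound. No such bound is used here.

Several of our ingredients have precedents. Davies and Simon \cite{DS} proved that, for $N\times N$ contractions, the sharp loss between approximate eigenvalues on the unit circle and true eigenvalues is of order $N$. Proposition \ref{prop:diss} is an infinite-dimensional relative of their bound, and the matrix in Lemma \ref{lem:matrix} is of the same type as their extremal examples. The second half of the proof of Proposition \ref{prop:diss} is a version of the classical weak-type inequality for Volterra operators with trace-class imaginary part \cite{GK}. Projecting away root vectors to count multiplicities is due to Stefanov \cite{St99}, and phases were used to count resonances near the real axis by Petkov and Zworski \cite{PZ}.

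That small random perturbations create eigenvalues in the pseudospectrum is a theme of the work of Hager \cite{Ha} and Sj\"ostrand \cite{Sj}, where a symmetry assumption also appears. Theorem \ref{thm:most} differs in that only the artificial boundary moves, and an eigenvalue is located at the scale of $\ep$. Obstacles made of infinitely many small cavities with apertures were used by Chandler-Wilde and Sadeghi \cite{CS1} to make the resolvent large. In Theorem \ref{thm:sharp} the cavities are coupled and tuned so as to keep the eigenvalues away from zero.

\subsection{The ideas behind the proofs}

\paragraph{Every truncation.} The operator $T(k)$ has non-negative imaginary part. On a subspace of codimension $O(W(k))$ it is small and radiates almost no energy. We compare the sum of the arguments of the eigenvalues of a shift of $T(k)$ with the same sum for its compression to this subspace. This bounds $\tr\Im T(k)$, and then $\|T(k)\|$, in terms of the spectral radius.

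\paragraph{Most truncations.} Call $\omega$ bad if there is no eigenvalue in the disc of radius $t\ep$. For bad $\omega$, the quasimode forces the resolvent to be exponentially large in $t$ somewhere in the disc. At such a point the Hessian in $\omega$ of the log-determinant is essentially the kernel $G(x,y)G(y,x)$, with $G$ the Green's function. By reciprocity this equals $G(x,y)^2$, so it is large. On the other hand, analytic continuation from the upper half-plane shows that nearby bad parameters have almost equal determinants. The bad set therefore has small density in every small cube.

\paragraph{Sharpness.} A chain of $N$ wavelength-sized cavities, open at one end, is governed by a tridiagonal matrix. We tune the chain so that this matrix is close to one with a single eigenvalue, $-\ri$, and an inverse of norm $\gtrsim N$.

\subsection{Outline of the rest of the paper}

Section \ref{sec:prelim} fixes the variational setting and proves the abstract results we need. Theorems \ref{thm:every}, \ref{thm:most}, and \ref{thm:sharp} are proved in \S\ref{sec:every}, \S\ref{sec:most}, and \S\ref{sec:sharp}, which can be read independently.

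\section{Preliminary results}\label{sec:prelim}

\subsection{The variational problem on a ball}\label{sec:var}

Extend functions by zero to $\cO$, and let $\cX:=\{u|_B:u\in H^1_0(\Omega_+)\}$, a closed subspace of $H^1(B)$. The pairing $\langle\cdot,\cdot\rangle$ with the dual $\cX'$ is \emph{bilinear}, and ${}^\top$ denotes the transpose. The outgoing Dirichlet-to-Neumann map $\cD$ of $\partial B$ is diagonal in spherical harmonics. It is symmetric, has norm $O(k)$ from $H^{1/2}$ to $H^{-1/2}$, and satisfies $\Re\int\bar g\,\cD g\le0\le\Im\int\bar g\,\cD g$. With $q:=1_{\Omega_1}$, define symmetric operators $\cX\to\cX'$ by
\[
\langle\cA u,v\rangle:=\int_B(\nabla u\cdot\nabla v+uv)-\int_{\partial B}v\,\cD u,\qquad P(z):=\cA-(k^2+1+zq).
\]
Then $\cA$ is coercive with $\|\cA^{-1}\|\le1$, $P(z)$ is Fredholm of index zero, and $P(0)^{-1}f=\cR(k)f|_B$. Hence $P(z)$ is invertible exactly when $-z$ is not an eigenvalue in the sense of Definition \ref{def:eig}. Furthermore,
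\begin{equation}\label{eq:flux}
-\Im\langle P(z)u,\bar u\rangle=\Fl(u)+\Im z\,\|qu\|_{L^2}^2,\qquad\text{where}\quad\Fl(u):=\Im\int_{\partial B}\bar u\,\cD u\ge0 .
\end{equation}
In particular, $\Im(T(k)f,f)_{L^2}=\Fl(\cR(k)f)\ge0$.

\subsection{Eigenvalues and singular values of dissipative operators}

Let $n(s;T)$ be the number of singular values of $T$ that exceed $s$.

\begin{proposition}\label{prop:diss}
Let $T$ be a compact operator on a separable Hilbert space with $\Im T\ge0$, and let $\rho>0$ and $N\ge1$. Suppose there is a closed subspace $V$ of codimension at most $N$ such that $\|T|_V\|\le\rho$ and the compression of $\Im T$ to $V$ has trace at most $\rho$. Then
\[
n(3s;T)\le\#\{\text{eigenvalues $\lambda$ of $T$ with }|\lambda|\ge\rho\}+48N\rho/s\qquad\text{for }s\ge2\rho .
\]
\end{proposition}

For a matrix $M$ with $\Im M$ positive definite, let $\Theta(M)$ be the sum of the arguments of its eigenvalues, each taken in $(0,\pi)$.

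\begin{lemma}\label{lem:phase}
If $\Im M$ is positive definite and $M'$ is the compression of $M$ to a subspace of codimension $j$, then $\Theta(M')\le\Theta(M)\le\Theta(M')+\pi j$.
\end{lemma}

\begin{proof}
Write $M$ in block form with $M_{22}=M'$, and let $S:=M_{11}-M_{12}M_{22}^{-1}M_{21}$. Since $(Sx,x)=(My,y)$ for $y=(x,-M_{22}^{-1}M_{21}x)$, the matrix $\Im S$ is positive definite. Since $\det M=\det M'\det S$, the continuous function $\Theta(M)-\Theta(M')-\Theta(S)$ takes values in $2\pi\mathbb Z$. It is defined on a convex set of matrices and vanishes at $M=\ri I$, so it vanishes identically. Finally, $0\le\Theta(S)\le\pi j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:diss}]
Let $F$ be the span of the root vectors with $|\lambda|\ge\rho$, and let $Q$ be the orthogonal projection onto $F^\perp$. As $F$ is invariant, $QT=QTQ$, and this operator has spectral radius less than $\rho$. As $T-QT$ has rank at most $\dim F$, it suffices to show that $n(3s;QTQ)\le48N\rho/s$.

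Compress $T$ to an increasing sequence of finite-dimensional subspaces $H_j$ with union dense in $F^\perp$, and add $\ri\eta_jI_{H_j}$, where $0<\eta_j\to0$ and $\eta_j\dim H_j\le\rho$. The resulting operators converge in norm to $QTQ$. The spectral radius is upper semicontinuous and $n(3s;\cdot)$ is lower semicontinuous. It is therefore enough to bound $n(3s;K)$ for one of these matrices, $K=K_1+\ri K_2$, assuming that its spectral radius is less than $\rho$. Here $K_1$ is Hermitian and $K_2$ is positive definite.

The eigenvalues of $2\rho+K$ have modulus at most $3\rho$, and their imaginary parts sum to $\tr K_2$. Hence $\Theta(2\rho+K)\ge\tr K_2/(3\rho)$. The compression $M'$ of $2\rho+K$ to $V\cap H_j$ satisfies $\Re M'\ge\rho$ and $\tr\Im M'\le2\rho$, so $\Theta(M')\le2$. By Lemma \ref{lem:phase},
\begin{equation}\label{eq:trace}
\tr K_2\le3\rho(\pi N+2)\le16N\rho .
\end{equation}

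Next let $M''$ be the compression of $s+K$ to the spectral subspace $\{K_1\le-2s\}$, and let $n_-$ be the dimension of this subspace. The eigenvalues of $M''$ have real part at most $-s$, while those of $s+K$ have real part at least $s/2$. By Lemma \ref{lem:phase},
\[
\pi n_--\tr K_2/s\le\Theta(M'')\le\Theta(s+K)\le2\tr K_2/s .
\]
The same argument applies to $-K^*=-K_1+\ri K_2$. Therefore
\[
n(3s;K)\le n(2s;K_1)+n(s;K_2)\le(6/\pi+1)\tr K_2/s,
\]
and the result follows from \eqref{eq:trace}.
\end{proof}

\subsection{Regularised determinants}

Let $p\ge3$ be an integer and $\|\cdot\|_p$ the Schatten norm. Recall that, if $\|X\|_p<\infty$ and $X$ has eigenvalues $\lambda_j$, then $\det_p(I-X):=\prod_j(1-\lambda_j)\exp(\sum_{1\le i<p}\lambda_j^i/i)$. This is an entire function of $X$; see \cite[Chapter 9]{Si}.

\begin{lemma}\label{lem:det}
There exists $C=C(p)$ such that the following holds. Let $A,y\ge2$ and $\|X\|_p\le A$. Then $\log|\det_p(I-X)|\le A^C$. If also $Y:=(I-X)^{-1}$ exists and $\|Y\|\le y$, then

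(i) $\log|\det_p(I-X)|\ge-A^C\log y$;

(ii) for $\|E\|_p\le1/(4y)$, we have $\det_p(I-X-E)=\re^{\Phi(E)}\det_p(I-X)$ with
\[
|\Phi(E)|\le A^Cy\|E\|_p,\qquad|\Phi(E)-\Phi_1(E)-\Phi_2(E,E)|\le A^C(y\|E\|_p)^3,
\]
where $\Phi_1$ is linear, $\Phi_2$ is symmetric and bilinear, and $\|\Phi_j\|\le A^Cy^j$;

(iii) $\big|2\Phi_2(E,E')+\tr(X^{2p}YEX^{2p}YE')\big|\le A^Cy\|E\|_p\|E'\|_p$.
\end{lemma}

\begin{proof}
The logarithm of the modulus of the $j$th factor is at most $C|\lambda_j|^p$. It is at least $-C|\lambda_j|^p\log y$ when $|1-\lambda_j|\ge1/y$. Since $\sum|\lambda_j|^p\le\|X\|_p^p$, the first two bounds follow.

The differential of $\log\det_p(I-X)$ is $E\mapsto-\tr(X^{p-1}(I-X)^{-1}E)$. By H\"older's inequality its norm is at most $A^Cy$ on the ball of radius $1/(2y)$ about $X$. Integration and Cauchy's estimates give (ii). Differentiating again,
\[
2\Phi_2(E,E')=-\tr(X^{p-1}YEYE')-\sum_{a+b=p-2}\tr(X^aEX^bYE').
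\]
Both $Y$ and $X^{p-1}Y$ differ from $X^{2p}Y$ by a polynomial in $X$. So the expression in (iii) is a sum of traces, each containing one factor $Y$ and at least $p$ factors from among $X,E,E'$. H\"older's inequality gives (iii).
\end{proof}

\subsection{A tridiagonal matrix with one eigenvalue}

\begin{lemma}\label{lem:matrix}
For $N\ge3$ there is a real symmetric tridiagonal $N\times N$ matrix $\cJ_0$, with $\|\cJ_0\|\le N$ and $(\cJ_0)_{j,j+1}\ge5^{-N}$, such that $\cJ:=-\cJ_0-\ri N\operatorname{diag}(1,0,\dots,0)$ has the following properties.

(i) $\|(\cJ-z)^{-1}\|\le5^N$ whenever $|z+\ri|\ge1/2$.

(ii) There is a unit vector $v$ with $v_1=0$ and $\|\cJ v\|\le C/N$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $(Sy)_j:=y_{j+1}$ be the nilpotent shift on $\mathbb C^N$, and let $Z:=(I+S)(I-S)^{-1}=I+2S+2S^2+\cdots$. Then
\[
(Z-w)^{-1}=\frac{I-S}{1-w}\sum_{j=0}^{N-1}\Big(-\frac{1+w}{1-w}\Big)^jS^j,
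\]
which has norm at most $5^N$ when $|w-1|\ge1/2$. Thus $-\ri Z$ satisfies (i).

With $e:=N^{-1/2}(1,\dots,1)^\top$, we have $-\ri Z=-Z_0-\ri Nee^\top$, where $Z_0$ is Hermitian and $\|Z_0\|\le N$. The Lanczos process gives an orthonormal basis, starting with $e$, in which $Z_0$ is a real tridiagonal matrix $\cJ_0$ with non-negative off-diagonal entries. In this basis $-\ri Z$ becomes $\cJ$. Replacing the entries $(j,j+1)$ and $(j+1,j)$ of $\cJ$ by zero splits off a Hermitian block, and so creates a real eigenvalue. By (i), this perturbation has norm at least $5^{-N}$.

For (ii), let $y_j:=(-1)^j\min(j-1,N-j)$ and $x:=(I-S)y$. Then $x\perp e$, $\|x\|\ge\|y\|\ge cN^{3/2}$, and $\|Zx\|=\|(I+S)y\|\le N^{1/2}$. Let $v$ be $x/\|x\|$ written in the new basis.
\end{proof}

\section{Proof of Theorem \ref{thm:every}}\label{sec:every}

\begin{lemma}\label{lem:V}
There exist $C,k_0$, depending only on $d$ and $R$, such that for $k\ge k_0$ there is a closed subspace $V\subset L^2(\Otr)$ of codimension at most $CW(k)$ with the following properties: $\|T(k)|_V\|\le1/k$, and the compression of $\Im T(k)$ to $V$ has trace at most $1/k$.
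\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(B_{3R})$ equal to one on $B_{2R}$. Given $f\in L^2(\Otr)$, let $u:=\cR(k)f$. For $|x|>R$, let $u_n$ be the component of $u$ in the spherical harmonics of degree $n$. Let $V$ consist of those $f$ for which
\begin{itemize}
\item[(a)] $u_n=0$ for all $n<8Rk$, and
\item[(b)] $\chi u$ is orthogonal to the eigenfunctions of $L_D$ with eigenvalues in $[k^2-2k,k^2+2k]$.
\end{itemize}
Since $u_n$ is the product of $|x|^{1-d/2}H^{(1)}_{n+d/2-1}(k|x|)$ and a spherical harmonic, these are at most $CW(k)$ continuous linear conditions.

Let $n\ge8Rk$ and $\kappa:=n/(8R)\ge k$. On $R<|x|<4R$, put $w:=\sinh(\kappa\dist(|x|,\{R,4R\}))$. Testing the equation for $u_n$ against $w^2\overline{u_n}$ on this annulus gives
\[
\int|\nabla(wu_n)|^2-k^2|wu_n|^2=\int|\nabla w|^2|u_n|^2=\kappa^2\int(1+w^2)|u_n|^2 .
\]
The angular derivatives alone contribute at least $\int n^2|x|^{-2}|wu_n|^2\ge4\kappa^2\int|wu_n|^2$ to the left-hand side. Hence $2\int w^2|u_n|^2\le\int|u_n|^2$. Now $w\ge\sinh(n/16)$ for $3R/2<|x|<7R/2$, and $s|H^{(1)}_\nu(s)|^2$ is non-increasing in $s$ for $\nu\ge1/2$ \cite[\S13.74]{Wa}. Together with Caccioppoli's inequality, this gives
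\begin{equation}\label{eq:agmon}
\|u_n\|_{H^1(2R<|x|<3R)}\le Ck\,\re^{-n/16}\|u_n\|_{L^2(R<|x|<2R)} .
\end{equation}

Let $f\in V$. We have $(L_D-k^2)\chi u=f-[\Delta,\chi]u$. By (b), (a), and \eqref{eq:agmon},
\[
2k\|\chi u\|_{L^2}\le\|f\|_{L^2}+Ck\,\re^{-Rk/2}\|\chi u\|_{L^2}.
\]
Thus $\|T(k)f\|_{L^2}\le\|\chi u\|_{L^2}\le\|f\|_{L^2}/k$ for large $k$.

Finally, $\Im(T(k)f,f)=\sum_n\Fl(u_n)$. The $n$th term is a non-negative quadratic form in $f$ of rank at most $Cn^{d-2}$. It equals $\Im\int_{|x|=s}\overline{u_n}\,\partial_ru_n$ for every $s>R$. Averaging over $s\in(2R,3R)$ and using \eqref{eq:agmon}, we get $\Fl(u_n)\le C\re^{-n/8}\|f\|_{L^2}^2$ on $V$. The trace is therefore at most $C\sum_{n\ge8Rk}n^{d-2}\re^{-n/8}$, which is less than $1/k$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
By Lemma \ref{lem:V}, Proposition \ref{prop:diss} applies to $T(k)$ with $N=CW(k)$ and $\rho=1/r$, for any $0<r\le k$.

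If $u$ is a quasimode, then $u=T(k)(-\Delta-k^2)u$, because a compactly supported function is outgoing. So $T(k)$ has $m$ singular values of size at least $1/\ep$. Take $s:=2/(7\ep)$; then $3s<1/\ep$, and $s\ge2\rho$ when $r\ge7\ep$. This proves \eqref{eq:count}, and we may assume that $C\ge7$ there. Choosing $r=CW(k)\ep$ gives more than $m-1$ eigenvalues.

For the upper bound in \eqref{eq:norm}, take $r:=\frac12\min\{\mu_*(k),k\}$ and $s:=49N\rho$, so that $n(3s;T(k))=0$. The lower bound holds because the norm dominates the spectral radius.
\end{proof}

\section{Proofs of Theorem \ref{thm:most} and Corollary \ref{cor:log}}\label{sec:most}

Choose $s_0\in(0,1)$ so that $\{y+s\nu(y):y\in\Gtr,\,|s|\le s_0\}$ is an embedded collar disjoint from $\cK$, and take $B$ to contain it. The smallness condition on $c_0$ is that $\sum a_j\|e_j\|_{C^2}\le s_0/4$. Let $\Omega_\omega$ be the part of $\Omega_+$ inside $\Gamma_\omega$. We use the notation of \S\ref{sec:var} with $q=q_\omega:=1_{\Omega_\omega}$, and set
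\begin{gather*}
X=X_\omega(z):=\cA^{-1}(k^2+1+zq_\omega),\qquad G=G_\omega(z):=P(z)^{-1}=(I-X)^{-1}\cA^{-1},\\
(\gamma u)(y):=u\big(y+h_\omega(y)\nu(y)\big),\quad y\in\Gtr .
\end{gather*}
Thus $G=G^\top$, and $(I-X)^{-1}=I+G(k^2+1+zq_\omega)$. We always have $|z|\le k^2$, so that $\|(I-X)^{-1}\|\le1+3k^2\|G\|$.

Put
\[
r:=t\ep\in[\Lambda^{-1},k^2],\qquad M:=\re^{t/60},
\]
and call $\omega$ \emph{bad} if $\mu_*(k,\omega)\ge r$, i.e.\ if $G_\omega(z)$ exists for all $|z|<r$. The bad set is closed, by continuity of the eigenvalues of compact operators.

Constants $C$ in this section depend only on $\Omega_1$, $\cK$, and $c_0$. Since $\Lambda\ge k\ge2$, constant factors are absorbed into powers of $k$ or $\Lambda$. We assume throughout that
\begin{equation}\label{eq:Mlarge}
M\ge\Lambda^{C_0}
\end{equation}
with $C_0$ large, since otherwise the right-hand side of \eqref{eq:prob} exceeds one for suitable $C$. The exponents $C$ in the estimates below do not depend on $C_0$, which is chosen after them.

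\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
(i) If $\Im z>0$, then $\|q_\omega Gq_\omega\|_{L^2\to L^2}\le1/\Im z$ and $\|G\|\le k^C(1+1/\Im z)$.

(ii) If $k^2+z$ is at distance at least $\delta$ from the Dirichlet spectrum of $\Omega_\omega$, then
\[
\|u\|_\cX\le k^C(1+1/\delta)\big(\|P(z)u\|_{\cX'}+\|\gamma u\|_{H^{1/2}(\Gtr)}\big)\quad\text{for all }u\in\cX.
\]
\end{lemma}

\begin{proof}
Let $f:=P(z)u$, and continue $u$ outside $B$ as an outgoing solution. Let $\chi\in C_c^\infty(\Omega_1)$ equal one near $\cK$ and vanish on the collar. Then $(1-\chi)u$ is the free outgoing resolvent applied to $(1-\chi)(f+zq_\omega u)+[\Delta,\chi]u$. The cut-off free resolvent is bounded from $H^{-1}$ to $L^2$ uniformly in $k\ge2$. This bounds $\|u\|_{L^2(B)}$, and the coercivity of $\cA$ then gives
\begin{equation}\label{eq:inside}
\|u\|_\cX\le k^C\big(\|f\|_{\cX'}+\|u\|_{L^2(\Omega_\omega)}\big).
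\end{equation}
By \eqref{eq:flux}, $\Im z\,\|u\|^2_{L^2(\Omega_\omega)}\le|\langle f,\bar u\rangle|$. This and \eqref{eq:inside} give (i).

For (ii), subtract from $u|_{\Omega_\omega}$ a bounded $H^1$ extension of its trace on $\Gamma_\omega$, supported in the collar. The difference solves the Dirichlet problem in $\Omega_\omega$ at energy $k^2+z$, with data of $H^{-1}$ norm at most $Ck^2(\|f\|_{\cX'}+\|\gamma u\|_{H^{1/2}})$. By the spectral theorem, the solution operator $H^{-1}\to L^2$ of that problem has norm at most $Ck(1+1/\delta)$. Now apply \eqref{eq:inside}.
\end{proof}

Let $p:=4d+1$. The embedding $H^1(B)\subset H^{3/4}(B)$ has singular values $O(j^{-1/(4d)})$, so its Schatten $p$-norm is finite. In particular $\|X\|_p\le Ck^2$, and we define
\[
\mathsf d_\omega(z):={\det}_p(I-X_\omega(z)).
\]

To compare two truncations, use the coordinates $(y,s)\mapsto y+(h_\omega(y)+s)\nu(y)$. Their Jacobian $\jmath(y,s)$ is bounded below and bounded in $C^1$, uniformly in $\omega$. For $g\in L^\infty(\Gtr)$, let
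\[
E_g:=z\cA^{-1}\gamma^\top g\,\jmath(\cdot,0)\,\gamma,\qquad\text{so that}\qquad\|E_g\|_p\le Ck^2\|g\|_{L^\infty}.
\]
If $g=h_{\omega'}-h_\omega$, then
\begin{equation}\label{eq:linear}
\|X_{\omega'}(z)-X_\omega(z)-E_g\|_p\le Ck^2\|g\|_{L^\infty}^{5/4}.
\end{equation}
Indeed, $\int(q_{\omega'}-q_\omega)uv=\int_{\Gtr}\int_0^{g(y)}(uv\jmath)(y,s)\,ds\,dy$. An $H^{3/4}$ function is $\frac14$-H\"older continuous in $s$ with values in $L^2(\Gtr)$. So freezing the integrand at $s=0$ costs at most $C\|g\|_{L^\infty}^{5/4}\|u\|_{H^{3/4}}\|v\|_{H^{3/4}}$. Both Schatten bounds follow by factoring through $H^{3/4}(B)$.

\subsection{Nearby bad truncations have almost equal determinants}

\begin{lemma}\label{lem:rigid}
There is an absolute constant $\theta\in(0,1/4]$ such that, if $\omega$ and $\omega'$ are bad and $\|h_{\omega'}-h_\omega\|_{L^\infty}\le\tau\le1/M$, then
\[
|\mathsf d_{\omega'}(z)/\mathsf d_\omega(z)-1|\le\Lambda^C\tau^\theta\qquad\text{for }|z|\le r/2 .
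\]
\end{lemma}

\begin{proof}
On the disc $\Delta_0:=\{|z-\ri r/2|\le r/8\}$ we have $\|(I-X)^{-1}\|\le\Lambda^C$ for both parameters, by Lemma \ref{lem:apriori}(i). By Lemma \ref{lem:det}(ii) and \eqref{eq:linear}, a branch $F$ of $\log(\mathsf d_{\omega'}/\mathsf d_\omega)$ satisfies $|F|\le\Lambda^C\tau$ on $\Delta_0$. Neither determinant vanishes in $|z|<r$, so $F$ extends holomorphically to this disc.

By Lemma \ref{lem:det}, $\log|\mathsf d_\omega|\le\Lambda^C$ in $|z|<r$ and $\log|\mathsf d_\omega(\ri r/2)|\ge-\Lambda^C$. The Borel--Carath\'eodory inequality gives $|\log(\mathsf d_\omega(z)/\mathsf d_\omega(\ri r/2))|\le\Lambda^C$ for $|z|\le3r/4$, and likewise for $\omega'$. Thus $|F|\le\Lambda^C$ for $|z|\le3r/4$. The two-constants theorem in $\{|z|<3r/4\}\setminus\Delta_0$ now gives $|F|\le\Lambda^C\tau^\theta$ for $|z|\le r/2$. This is at most one by \eqref{eq:Mlarge}, and the result follows on exponentiating.
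\end{proof}

\subsection{At a bad truncation the determinant has a large Hessian}

\begin{lemma}\label{lem:zstar}
If $\omega$ is bad, then there exists $z_*$ with $r/4\le|z_*|\le r/2$ such that $\|G_\omega(z_*)\|=M$ and $k^2+z_*$ is at distance at least $\Lambda^{-C}$ from the Dirichlet spectrum of $\Omega_\omega$.
\end{lemma}

\begin{proof}
There are at most $Ck^d$ Dirichlet eigenvalues below $3k^2$. So there is $r'\in[r/4,r/2]$ such that the distance condition holds on the whole circle $|z|=r'$. By Lemma \ref{lem:apriori}(i), $\|G(\ri r')\|<M$. By continuity, it suffices to rule out that $\|G\|\le M$ on the circle, and hence on the disc it bounds.

Suppose that this bound holds. The function $\phi(z):=\log(\re\ep\|q_\omega G(z)q_\omega\|_{L^2\to L^2})$ is subharmonic. By \eqref{eq:Mlarge}, the half-disc
\[
\{|z-\ri\re\ep|<r/8,\ \Im z<\re\ep\}
\]
contains $0$ and lies in $|z|<r/4$. On its diameter $\phi\le0$, by Lemma \ref{lem:apriori}(i). On its arc $\phi\le2\log M$, since $\re\ep\le M$. The harmonic measure of the arc at $0$ is $\frac4\pi\arctan(8\re/t)$. Hence
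\[
\phi(0)\le\frac{32\re}{\pi t}\cdot\frac{t}{30}<1 .
\]
But the quasimode gives $\|T(k)\|\ge1/\ep$, i.e.\ $\phi(0)\ge1$.
\end{proof}

\begin{lemma}\label{lem:hessian}
There is an integer $J\le\Lambda^C$, independent of $\omega$, with the following property. Let $\omega$ be bad, let $z=z_*$, and let $\Phi_2$ be as in Lemma \ref{lem:det} for $X=X_\omega(z_*)$. Then
\[
|\Phi_2(E_{e_i},E_{e_j})|\ge\Lambda^{-C}M^2\qquad\text{for some }i,j\le J .
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_{(s)}$ for the norm of an operator from $H^{-s}(\Gtr)$ to $H^s(\Gtr)$. We apply Lemma \ref{lem:apriori}(ii) first to $u=Gf$, and then to $u=G\gamma^\top\varphi$. Since $(\gamma G)^\top=G\gamma^\top$, this gives
\[
M\le\Lambda^C\big(1+\|\gamma G\|_{\cX'\to H^{1/2}}\big)=\Lambda^C\big(1+\|G\gamma^\top\|_{H^{-1/2}\to\cX}\big)\le\Lambda^{3C}\big(1+\|\gamma G\gamma^\top\|_{(1/2)}\big).
\]
Let $H:=\gamma X^{2p}G\gamma^\top$. The difference $G-X^{2p}G=\sum_{i<2p}X^i\cA^{-1}$ has norm at most $k^C$. So, by \eqref{eq:Mlarge},
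\begin{equation}\label{eq:Hlower}
\|H\|_{(1/2)}\ge\Lambda^{-C}M .
\end{equation}

Since $XG=G-\cA^{-1}=GX^\top$, we have $H=(\gamma X^p)G(\gamma X^p)^\top$. In the collar, $(1-\Delta)Xu=(k^2+1+z_*q_\omega)u$. Iterating interior $W^{2,s}$ estimates and Sobolev embeddings shows that $\gamma X^p$ maps $\cX$ to $C^1(\Gtr)$ with norm at most $k^C$. Therefore $\|H\|_{(1)}\le k^CM$, and $H$ has a \emph{symmetric} kernel $H(x,y)$ whose supremum and Lipschitz constant are at most $k^CM$. The interpolation inequality $\|H\|_{(1/2)}^2\le C\|H\|_{(0)}\|H\|_{(1)}$ and \eqref{eq:Hlower} show that this kernel has $L^2$ norm at least $\Lambda^{-C}M$.

Consequently, $w(x,y):=H(x,y)^2\jmath(x,0)\jmath(y,0)$ satisfies
\[
\|w\|_{L^2(\Gtr\times\Gtr)}\ge C^{-1}\|w\|_{L^1(\Gtr\times\Gtr)}\ge\Lambda^{-C}M^2,\qquad\|w\|_{H^1(\Gtr\times\Gtr)}\le\Lambda^CM^2 .
\]
Let $w_{ij}$ be the coefficients of $w$ in the basis $e_i\otimes e_j$. By Weyl's law on $\Gtr$,
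\[
\sum_{\max(i,j)>J}|w_{ij}|^2\le CJ^{-2/(d-1)}\|w\|^2_{H^1}.
\]
This is at most $\frac12\|w\|_{L^2}^2$ if $J$ is a sufficiently large fixed power of $\Lambda$, rounded up. Then $|w_{ij}|\ge\Lambda^{-C}M^2$ for some $i,j\le J$. Finally, Lemma \ref{lem:det}(iii), cyclicity of the trace, and $H(x,y)=H(y,x)$ give
\[
2\Phi_2(E_{e_i},E_{e_j})=-z_*^2w_{ij}+O(\Lambda^CM).
\]
Since $|z_*|\ge1/(4\Lambda)$, the first term dominates by \eqref{eq:Mlarge}.
\end{proof}

\subsection{The measure of the bad set}

We use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $\mathsf p$ is a polynomial of degree at most two, $Q\subset\R^J$ is a convex body, and $S\subset Q$ has positive measure, then
\begin{equation}\label{eq:remez}
\sup_Q|\mathsf p|\le\big(4J|Q|/|S|\big)^2\sup_S|\mathsf p| .
\end{equation}
(For complex $\mathsf p$, apply the real case to $\Re(\re^{\ri\phi}\mathsf p)$.)

\begin{proof}[Proof of Theorem \ref{thm:most}]
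Fix the $\omega_j$ with $j>J$. Divide $[-1,1]^J$ into cubes of side $\tau$, where $\eta:=M\tau$ lies between $\frac12M^{-\theta/3}$ and $M^{-\theta/3}$. Let $Q$ be one of these cubes and $S$ the set of its bad points. Suppose that $|S|>0$. Pick $\omega\in S$, and take $z=z_*$ from Lemma \ref{lem:zstar}.

For $\omega'\in Q$, the function $g:=h_{\omega'}-h_\omega$ is affine in $\omega'$, and $\|g\|_{L^\infty}\le\tau$. Apply Lemma \ref{lem:det} to $X_\omega(z_*)$, with $A\le\Lambda^C$ and $y\le\Lambda^CM$, and define the quadratic polynomial
\[
\mathsf p(\omega'):=\Phi_1(E_g)+\Phi_2(E_g,E_g).
\]
With $i,j$ as in Lemma \ref{lem:hessian}, taking a second difference gives
\begin{equation}\label{eq:plower}
\sup_Q|\mathsf p|\ge\tfrac1{16}\tau^2|\partial_i\partial_j\mathsf p|\ge\Lambda^{-C}a_J^2\eta^2 .
\end{equation}

Let $E:=X_{\omega'}(z_*)-X_\omega(z_*)$. Then $y\|E\|_p\le\Lambda^C\eta$, so by \eqref{eq:Mlarge} Lemma \ref{lem:det}(ii) applies and $|\Phi(E)|\le1$. That lemma and \eqref{eq:linear} give
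\[
|\Phi(E)-\mathsf p(\omega')|\le\Lambda^C\big(M\tau^{5/4}+M^2\tau^{9/4}+\eta^3\big)\le\Lambda^C(2\tau^{1/4}+\eta^3).
\]
If $\omega'\in S$, then $|\Phi(E)|\le C|\re^{\Phi(E)}-1|\le\Lambda^C\tau^\theta$ by Lemma \ref{lem:rigid}. Since $\tau^{1/4}\le\tau^\theta\le M^{-\theta}\le8\eta^3$, we obtain
\begin{equation}\label{eq:pupper}
\sup_S|\mathsf p|\le\Lambda^C\eta^3 .
\end{equation}

By \eqref{eq:remez}, \eqref{eq:plower}, and \eqref{eq:pupper},
\[
|S|/|Q|\le\Lambda^Ca_J^{-1}\eta^{1/2}\le\Lambda^Ca_J^{-1}\re^{-\theta t/360}.
\]
Sum over the cubes and integrate over the $\omega_j$ with $j>J$. Since $J\le\Lambda^C$ and $\psi(x^2)\le2\psi(x)$, we have $a_J^{-1}\le\Lambda^{C\psi(\Lambda)}$, and \eqref{eq:prob} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:log}]
Let $t_\ell:=C'\psi(\Lambda_\ell)\log\Lambda_\ell$. Since $\psi(x)=O(\log x)$ and $\ep_\ell\le k_\ell$, we have $t_\ell\ep_\ell\le k_\ell^2$ for large $\ell$. If $C'$ is large enough, the right-hand side of \eqref{eq:prob} is at most $\Lambda_\ell^{-2/c}\le\ell^{-2}$. The Borel--Cantelli lemma completes the proof.
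\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We start from the solid box $\cO_0:=[-1,1]^{d-1}\times[-1,0]$ and hollow out one chain of cavities for each $\ell$. The chains accumulate at the origin. In this section $\mathsf R$ denotes $1_B\cR(k)1_B$ as an operator on $L^2(B)$.

\subsection{Adding one chain}

\begin{proposition}\label{prop:chain}
There exist $C,C_*>0$, depending only on $d$, such that the following holds. Let $\cO\subset\cO_0$ be an obstacle that coincides with $\cO_0$ in $B_\eta$, where $0<\eta\le1/2$. Let $B\supset\cO_0$, and let $\chi\in C_c^\infty(B)$ equal one near $\cO_0$. Put
\[
N:=\big\lceil(k^D\log k)^{1/d}\big\rceil^d,\qquad\sigma:=\re^{-C_*N}.
\]
For some arbitrarily large $k$, there is an obstacle $\cO'\subset\cO$ with the following properties.

(i) $\cO\setminus\cO'$ consists of $N$ boxes with sides $\asymp1/k$ and $N$ discs in their faces. It lies in a closed cube of side $\asymp N^{1/d}/k$ contained in $B_\eta\setminus\{0\}$.

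(ii) The operators $(I-z\mathsf R'1_{\Omega_1})^{-1}$ exist and are bounded uniformly over $|z|\le\sigma/2$ and $\cO_0\subset\Omega_1\subset B$.

(iii) For some $f\in L^2$ supported in the boxes, $u:=\chi\mathsf R'f$ satisfies $\|(\Delta+k^2)u\|<C\sigma N^{-1}\|u\|$ in $L^2(\R^d\setminus\cO')$.

Here $\mathsf R'$ is the operator $\mathsf R$ for $\cO'$.
\end{proposition}

\begin{proof}
We write $L$ for any bound of the form $\re^{CN}$, where $C$ depends only on $d$ and not on $C_*$. Since $N/k\to\infty$, this includes, for large $k$, every bound $\re^{C'k}$ with $C'$ depending on $\cO,\eta,B,\chi$. Let $\beta:=1/(10d)$. We choose $C_*$ so large that each of the finitely many bounds $L$ below is at most $\sigma^{-\beta/2}$.

\medskip\noindent\emph{Step 1: the frequency and the position of the opening.}
Let $U_0:=\R^d\setminus\cO$. The cut-off resolvent of $U_0$ is polynomially bounded in $k$ outside a set of finite measure. This is the black-box theorem of \cite{LSW}, which applies to any exterior Dirichlet problem; see also \cite[\S2.1]{CS2} for a statement for arbitrary compact obstacles. Take a large $k$ outside the exceptional set.

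Let $u_\vartheta$ be the total field in $U_0$ for the incident wave $\re^{\ri k\vartheta\cdot x}$, $\vartheta\in S^{d-1}$. Its $H^1(B)$ norm is at most $k^{C'}$. Its $L^2$ norm on a fixed closed annulus in $B$ surrounding $\cO_0$ is at least $k^{-C'}$, because Green's formula recovers the incident wave from the Cauchy data of $u_\vartheta$ on a sphere.

Fix a closed disc $\Pi\subset\{x_d=0\}\cap B_\eta\setminus\{0\}$. The function $\re^{ks}u_\vartheta(x)$ is harmonic on $(B\setminus\cO_0)\times(-1,1)$ and vanishes on $\Pi\times(-1,1)$. The Cauchy problem for harmonic functions is H\"older stable in the interior \cite{ARRV}: if the global norm is at most one and the Cauchy data on a fixed boundary patch have norm $\delta\le1$, then the norm on a fixed compact subset is $O(\delta^a)$ for some $a>0$. Hence $\|\partial_du_\vartheta\|_{L^2(\Pi)}\ge\re^{-C'k}$ for all $\vartheta$. So there is $x_0\in\Pi$ with
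\begin{equation}\label{eq:x0}
\int_{S^{d-1}}|\partial_du_\vartheta(x_0)|^2\,d\vartheta\ge1/L .
\end{equation}

\medskip\noindent\emph{Step 2: the chain.}
Let $h:=\pi k^{-1}\sqrt{d-1+(10/9)^2}$. Take a cube made of $N$ cells of side $h$, lying immediately below $\{x_d=0\}$, such that $x_0$ is the centre of the top face of a corner cell. Since $D<d$, this cube lies in $B_\eta\setminus\{0\}$ for large $k$. Number the cells, starting from that corner, so that consecutive cells share a face.

Let $\Pi_0\subset\{x_d=0\}$ be the open disc of radius $\delta_0$ about $x_0$. For $1\le a<N$, let $\Pi_a$ be the open disc of radius $\delta_a$ at the centre of the face between cells $a$ and $a+1$. In cell $j$, choose a face containing no disc and move it inwards. This gives an open box $U_j$ with one side $s_jh$ and all others $h$. We remove all the $U_j$ and $\Pi_a$ from $\cO$ to obtain $\cO'$. Thus $\Pi_a$ joins $U_a$ to $U_{a+1}$, and (i) holds.

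The $2N$ parameters range over
\begin{equation}\label{eq:range}
s_j\in[4/5,1],\qquad\delta_0^{2d},\,\delta_1^d,\dots,\delta_{N-1}^d\in[\sigma^{1+\beta},\sigma^{1-\beta}].
\end{equation}
Let $\phi_j>0$ be the normalised first Dirichlet eigenfunction of $U_j$, extended by zero. Its eigenvalue is $\lambda_j=\pi^2h^{-2}(d-1+s_j^{-2})$, which equals $k^2$ when $s_j=9/10$. All other eigenvalues of $U_j$ exceed $(1+c)k^2$. Let $b_{ja}$ be $|\partial_\nu\phi_j|$ at the centre of $\Pi_a$ if $a\in\{j-1,j\}$, and zero otherwise. The non-zero $b_{ja}$ lie in $[1/L,L]$.

\medskip\noindent\emph{Step 3: reduction to a matrix.}
Let $\cY_a$ be the completion of $C_c^\infty(\Pi_a)$ in the norm $\|g\|^2:=2\||D'|^{1/2}g\|_{L^2}^2$, where $|D'|$ is the square root of the Laplacian in the hyperplane of $\Pi_a$. Let $\cY:=\bigoplus_a\cY_a$. By scaling, on $\cY_a$,
\begin{equation}\label{eq:scaling}
\|g\|_{L^2}\le C\delta_a^{1/2}\|g\|,\qquad\|g\|_{L^1}\le C\delta_a^{d/2}\|g\|,\qquad\sup_{\|g\|=1}\Big|\int g\Big|=c_d\delta_a^{d/2},
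\end{equation}
where $c_d>0$.

Let $\cX$ and $P(z)$ be as in \S\ref{sec:var} for the obstacle $\cO'$, and let $|z|\le1/L$. Let $\cX_0\subset\cX$ consist of the functions that vanish on all the discs and are $L^2$-orthogonal to all the $\phi_j$. On $\cX_0$ the form of $P(z)$ decouples over the $U_j$, and it is invertible with bound $L$ by Steps 1 and 2.

For $g\in\cY$, let $\cE_zg\in\cX$ be the function that has traces $g$ on the discs, is $L^2$-orthogonal to all the $\phi_j$, and satisfies $\langle P(z)\cE_zg,\cX_0\rangle=0$. Define
\[
\cN_z(g,g'):=\langle P(z)\cE_zg,\cE_zg'\rangle,\qquad l_j(g):=\langle P(z)\phi_j,\cE_zg\rangle=\int_{\partial U_j}g\,\partial_\nu\phi_j .
\]
Identify $\cY_a$ with its dual by the bilinear form $2\int g'|D'|g$. We claim that the blocks of $\cN_z$ satisfy
\begin{equation}\label{eq:blocks}
(\cN_z)_{aa}=I+O(L\delta_a^{1/2}),\qquad(\cN_z)_{ab}=O\big(L(\delta_a\delta_b)^{d/2}\big)\quad(a\ne b).
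\end{equation}

For the first estimate, let $g\in\cY_a$. Let $g^\sharp$ be its Poisson extension to both sides of the hyperplane, cut off smoothly between distances $h/20$ and $h/10$ from the centre of $\Pi_a$. On either side, both $g^\sharp$ and $\Delta g^\sharp$ have $L^2$ norm at most $L\|g\|_{L^2}$. So $\|\cE_zg-g^\sharp\|_{H^1}\le L\|g\|_{L^2}$. The Dirichlet form of the uncut Poisson extensions is $2\int g'|D'|g$, and the estimate follows from \eqref{eq:scaling}.

For the second, the block vanishes unless $\Pi_a$ and $\Pi_b$ lie on the same box $U_j$. In that case its kernel is, up to sign, the mixed normal derivative of the Green's function of $U_j$ with the mode $\phi_j$ removed. The two discs are at distance $\asymp h$ from each other and from the edges, so this kernel is bounded by $L$. The $L^1$ bound in \eqref{eq:scaling} completes the proof of \eqref{eq:blocks}.

Split $\cN_z=\mathsf A+\mathsf B$ into its diagonal and off-diagonal parts. The identity
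\[
\cN_z^{-1}=\mathsf A^{-1}-\mathsf A^{-1}\mathsf B\mathsf A^{-1}+\mathsf A^{-1}\mathsf B\cN_z^{-1}\mathsf B\mathsf A^{-1}
\]
shows that the blocks of $\cN_z^{-1}$ also satisfy \eqref{eq:blocks}. Now take a Schur complement in the decomposition $\cX=\cX_0\oplus\cE_z\cY\oplus\operatorname{span}\{\phi_j\}$. We find that $P(z)$ is invertible, with a bound depending only on $L$ and $\|\cM(z)^{-1}\|$, whenever the symmetric matrix
\[
\cM(z):=\operatorname{diag}(\lambda_j-k^2-z)-\Sigma(z),\qquad\Sigma_{ij}(z):=l_i(\cN_z^{-1}l_j),
\]
is invertible. Note that $\cM(0)$ does not depend on $\Omega_1$.

\medskip\noindent\emph{Step 4: the entries of the matrix.}
On $\cY_a$ we have $l_j(g)=-b_{ja}\big(\int g+O(L\delta_a^{d/2+1}\|g\|)\big)$. In particular $\|\Sigma(z)\|\le L\delta_0^d$ for $|z|\le1/L$. By Cauchy's estimate and \eqref{eq:range},
\begin{equation}\label{eq:Sz}
\|\Sigma(z)-\Sigma(0)\|\le L\sigma\delta_0^d\le L\sigma^{1+3\beta}\qquad\text{for }|z|\le\sigma .
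\end{equation}
For $a\ge1$, both $\delta_a^{d+1/2}$ and $\delta_0^{d/2}\delta_a^d$ are at most $\sigma^{1+3\beta}$. Only $l_1$ involves $\Pi_0$. So the block estimates for $\cN_0^{-1}$ give
\begin{equation}\label{eq:Sij}
\Sigma_{ij}(0)=c_d^2\sum_{a\ge1}b_{ia}b_{ja}\delta_a^d+O(L\sigma^{1+3\beta})\qquad\text{for }(i,j)\ne(1,1).
\end{equation}
The main term is real and tridiagonal.

For the remaining entry, let $g:=\cN_0^{-1}l_1$, with component $g_0$ on $\Pi_0$. Then $\|g_0\|_{L^1}\le L\delta_0^d$ and $\int g_0=-c_d^2b_{10}\delta_0^d(1+O(L\delta_0^{1/2}))$. Since $\overline{\cE_0g}-\cE_0\bar g\in\cX_0$, we have $\overline{\Sigma_{11}(0)}=\langle P(0)\cE_0g,\overline{\cE_0g}\rangle$. So $\Im\Sigma_{11}(0)=\Fl(\cE_0g)$ by \eqref{eq:flux}. In $U_0$, the function $\cE_0g$ is the outgoing solution with Dirichlet data $g_0$. Green's formula for its far-field pattern gives
\[
\Fl(\cE_0g)=c_d'k^{d-2}\int_{S^{d-1}}\Big|\int_{\Pi_0}g_0\,\partial_du_\vartheta\Big|^2d\vartheta,\qquad c_d'>0 .
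\]
On $\Pi_0$ we have $\partial_du_\vartheta=\partial_du_\vartheta(x_0)+O(L\delta_0)$. Hence, by \eqref{eq:x0},
\begin{equation}\label{eq:S11}
\delta_0^{2d}/L\le\Im\Sigma_{11}(0)\le L\delta_0^{2d}.
\end{equation}

\medskip\noindent\emph{Step 5: tuning.}
With $\cJ$ from Lemma \ref{lem:matrix}, consider the $2N$ real equations
\[
\Re\cM_{jj}(0)=\sigma\Re\cJ_{jj},\qquad\Re\cM_{a,a+1}(0)=\sigma\cJ_{a,a+1},\qquad\Im\cM_{11}(0)=-\sigma N,
\]
where $1\le j\le N$ and $1\le a<N$. Pair them with the variables $s_j$, $\delta_a$, and $\delta_0$, respectively. The left-hand sides are continuous on the box \eqref{eq:range}, as one sees by pulling back to a fixed geometry with bi-Lipschitz maps.

For each equation, the difference of the two sides has opposite signs at the two ends of the range of its variable, whatever the other variables are. For the first, $\lambda_j-k^2$ has size $\asymp k^2$ and opposite signs at $s_j=4/5$ and $s_j=1$, while the other terms are small. For the second, use \eqref{eq:Sij} and $5^{-N}\le-\cJ_{a,a+1}\le N$. For the third, use \eqref{eq:S11}. By the Poincar\'e--Miranda theorem, the equations have a common solution, which we fix. By \eqref{eq:Sz} and \eqref{eq:Sij},
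\begin{equation}\label{eq:tuned}
\|\cM(z)-(\sigma\cJ-z)\|\le\sigma^{1+2\beta}\qquad\text{for }|z|\le\sigma .
\end{equation}

By Lemma \ref{lem:matrix}(i), $\|\cM(z)^{-1}\|\le2\cdot5^N/\sigma$ for $|z|\le\sigma/2$. Since $(I-z\mathsf R'1_{\Omega_1})^{-1}=I+zP(z)^{-1}1_{\Omega_1}$, this proves (ii).

For (iii), take $v$ from Lemma \ref{lem:matrix}(ii), and let
\[
w:=\sum_jv_j\phi_j-\cE_0\cN_0^{-1}\sum_jv_jl_j .
\]
Then $P(0)w=f:=\sum_j(\cM(0)v)_j\phi_j$, and $\|f\|_{L^2}\le C\sigma/N$ by \eqref{eq:tuned}. Also $\|\chi w\|_{L^2}\ge1$, by orthogonality in the boxes. Since $v_1=0$, the functional $\sum v_jl_j$ vanishes on $\cY_0$. So the trace of $w$ on $\Pi_0$ involves only off-diagonal blocks of $\cN_0^{-1}$, and its norm is at most
\[
L\delta_0^{d/2}\max_{a\ge1}\delta_a^d\le L\sigma^{1+3\beta}.
\]
The same bound, with a larger $L$, holds for $\|w\|_{H^1(U_0\cap B)}$, and hence for $\|[\Delta,\chi]w\|_{L^2}$. This proves (iii), with $u=\chi w$.
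\end{proof}

\subsection{Adding infinitely many chains}

\begin{lemma}\label{lem:stable}
Fix $k$, $B$, and an obstacle $\cO$ that coincides with $\cO_0$ near the origin. Let $\cO^{(n)}\subset\cO$ be obstacles with $\cO\setminus\cO^{(n)}\subset B_{\eta_n}$, where $\eta_n\to0$. Then the corresponding operators satisfy $\|\mathsf R_n-\mathsf R\|\to0$.
\end{lemma}

\begin{proof}
Let $f_n\rightharpoonup f$ in $L^2(B)$ and $u_n:=\mathsf R_nf_n$. Suppose first that $u_n$ is bounded in $L^2(B)$. By coercivity of $\cA$ it is bounded in $H^1(B)$, so any subsequence has a further subsequence converging weakly in $H^1$ and strongly in $L^2$. The limit $u$ vanishes on the lower half of a ball about the origin, and $\varphi u\in\cX$ for every smooth $\varphi$ vanishing near the origin. Hence $u\in\cX$. Elements of $\cX$ are admissible test functions for every $n$, so $u=\mathsf Rf$.

If $u_n$ were unbounded, the same argument applied to $u_n/\|u_n\|_{L^2}$ would give a non-zero solution of $P(0)u=0$, which is impossible. Thus $\mathsf R_nf_n\to\mathsf Rf$ whenever $f_n\rightharpoonup f$. Since $\mathsf R$ is compact, this implies convergence in norm.
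\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\eta_1:=1/2$. Given $\cO_{\ell-1}$ and $\eta_\ell$, apply Proposition \ref{prop:chain} with $B=B_{\ell+d+1}$ and with $\chi$ supported within $1/\ell$ of $\cO_0$. This gives $\cO_\ell$, a frequency $k_\ell\ge2^\ell$, and the numbers $N_\ell$ and $\sigma_\ell$.

The invertibility in (ii) and the inequality in (iii) persist when $\mathsf R'$ is replaced by the resolvent of a smaller obstacle that is close to it in norm. For (iii), this uses interior regularity on the support of $\nabla\chi$. Choose $\eta_{\ell+1}\le\eta_\ell/2$ so that $\cO_\ell$ coincides with $\cO_0$ in $B_{\eta_{\ell+1}}$. By Lemma \ref{lem:stable}, we can decrease it so that both properties hold at frequency $k_\ell$ for every obstacle obtained from $\cO_\ell$ by removing a subset of $B_{\eta_{\ell+1}}$.

Let $\cO:=\bigcap_\ell\cO_\ell$. Its complement is an increasing union of connected open sets, so $\cO$ is an obstacle. Its convex hull is $\cO_0$. At frequency $k_\ell$ it has a quasimode of quality $\ep_\ell:=C\sigma_\ell/N_\ell$, and
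\[
\mu_*(k_\ell)\ge\sigma_\ell/2=N_\ell\ep_\ell/(2C)\qquad\text{whenever }\cO_0\subset\Omega_1\subset B_{\ell+d+1}.
\]
Moreover $\log(1/\ep_\ell)\asymp N_\ell\asymp k_\ell^D\log k_\ell$.

It remains to bound the dimension of $\partial\cO$. This set is contained in the union of $\partial\cO_0$ and the boundaries of all the boxes. Let $D<D'<d$ and $0<s<1/2$. All but $O(\log(1/s))$ chains lie in $B_s$. The boundaries of the boxes in the $\ell$th chain can be covered by
\[
C\Big(1+N_\ell\min\big\{(k_\ell s)^{1-d},(k_\ell s)^{-d}\big\}\Big)\le C\big(1+N_\ell k_\ell^{-D'}s^{-D'}\big)
\]
balls of radius $s$. Since $\sum_\ell N_\ell k_\ell^{-D'}<\infty$, the set $\partial\cO$ can be covered by $O(s^{-D'})$ such balls. Its upper Minkowski dimension is therefore at most $D$.
\end{proof}

{\footnotesize
\begin{thebibliography}{MGSS22}

\bibitem[ARRV09]{ARRV} G.~Alessandrini, L.~Rondi, E.~Rosset, and S.~Vessella. The stability for the Cauchy problem for elliptic equations. \emph{Inverse Problems} 25 (2009), 123004.

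\bibitem[BG73]{BG} Yu.~A.~Brudnyi and M.~I.~Ganzburg. On an extremal problem for polynomials in $n$ variables. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 37 (1973), 344--355.

\bibitem[Bur98]{Bu} N.~Burq. D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel. \emph{Acta Math.} 180 (1998), 1--29.

\bibitem[CS25]{CS1} S.~N.~Chandler-Wilde and S.~Sadeghi. The cut-off resolvent can grow arbitrarily fast in obstacle scattering. arXiv:2508.16958.

\bibitem[CS26]{CS2} S.~N.~Chandler-Wilde and S.~Sadeghi. Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates. arXiv:2601.19456.

\bibitem[DS06]{DS} E.~B.~Davies and B.~Simon. Eigenvalue estimates for non-normal matrices and the zeros of random orthogonal polynomials on the unit circle. \emph{J. Approx. Theory} 141 (2006), 189--213.

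\bibitem[DMMR25]{DMMR} V.~Dolean, P.~Marchand, A.~Modave, and T.~Raynaud. Convergence analysis of GMRES applied to Helmholtz problems near resonances. arXiv:2505.16345.

\bibitem[GMS21]{GMS} J.~Galkowski, P.~Marchand, and E.~A.~Spence. Eigenvalues of the truncated Helmholtz solution operator under strong trapping. \emph{SIAM J. Math. Anal.} 53 (2021), 6724--6770. Numbering as in arXiv:2101.02116.

\bibitem[GK70]{GK} I.~C.~Gohberg and M.~G.~Krein. \emph{Theory and Applications of Volterra Operators in Hilbert Space}. AMS, 1970.

\bibitem[Hag06]{Ha} M.~Hager. Instabilit\'e spectrale semiclassique d'op\'erateurs non-autoadjoints II. \emph{Ann. Henri Poincar\'e} 7 (2006), 1035--1064.

\bibitem[H\"or85]{Ho} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem[LSW21]{LSW} D.~Lafontaine, E.~A.~Spence, and J.~Wunsch. For most frequencies, strong trapping has a weak effect in frequency-domain scattering. \emph{Comm. Pure Appl. Math.} 74 (2021), 2025--2063.

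\bibitem[Lap91]{La} M.~L.~Lapidus. Fractal drum, inverse spectral problems for elliptic operators and a partial resolution of the Weyl--Berry conjecture. \emph{Trans. Amer. Math. Soc.} 325 (1991), 465--529.

\bibitem[MGSS22]{MGSS} P.~Marchand, J.~Galkowski, A.~Spence, and E.~A.~Spence. Applying GMRES to the Helmholtz equation with strong trapping: how does the number of iterations depend on the frequency? \emph{Adv. Comput. Math.} 48 (2022), 37.

\bibitem[PZ99]{PZ} V.~Petkov and M.~Zworski. Breit--Wigner approximation and the distribution of resonances. \emph{Comm. Math. Phys.} 204 (1999), 329--351.

\bibitem[Sim05]{Si} B.~Simon. \emph{Trace Ideals and Their Applications}, 2nd edition. AMS, 2005.

\bibitem[Sj\"o09]{Sj} J.~Sj\"ostrand. Eigenvalue distribution for non-self-adjoint operators with small multiplicative random perturbations. \emph{Ann. Fac. Sci. Toulouse Math.} 18 (2009), 739--795.

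\bibitem[Ste99]{St99} P.~Stefanov. Quasimodes and resonances: sharp lower bounds. \emph{Duke Math. J.} 99 (1999), 75--92.

\bibitem[Ste05]{St05} P.~Stefanov. Approximating resonances with the complex absorbing potential method. \emph{Comm. Partial Differential Equations} 30 (2005), 1843--1862.

\bibitem[SV95]{SV} P.~Stefanov and G.~Vodev. Distribution of resonances for the Neumann problem in linear elasticity outside a strictly convex body. \emph{Duke Math. J.} 78 (1995), 677--714.

\bibitem[TZ98]{TZ} S.-H.~Tang and M.~Zworski. From quasimodes to resonances. \emph{Math. Res. Lett.} 5 (1998), 261--272.

\bibitem[Wat44]{Wa} G.~N.~Watson. \emph{A Treatise on the Theory of Bessel Functions}, 2nd edition. Cambridge University Press, 1944.

\end{thebibliography}
}

\end{document}
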